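\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ov}{\overline}
\newcommand{\bbr}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{A Lindel\"of symmetrizable space without a $G_\delta$-diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we consider Arhangel'skii's question of whether every regular Lindel\"of symmetrizable space has a $G_\delta$-diagonal. Assuming the Continuum Hypothesis, we show that the answer is no. Our example is zero-dimensional, hereditarily Lindel\"of, and hereditarily separable. It admits a continuous map to the Cantor set that is at most two-to-one, but no continuous injection into a metrizable space. We also prove, in ZFC, that the answer is yes whenever the symmetric satisfies a weak Cauchy condition.
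\end{abstract}

\maketitle

\section{Introduction}

A \textit{symmetric} on a set $X$ is a distance function that satisfies all axioms of a metric except, possibly, the triangle inequality. A space is \textit{symmetrizable} if there is a symmetric for which the open sets are exactly the sets containing a ball about each of their points. Without the triangle inequality, a ball need not be a neighborhood of its center, and symmetrizable spaces can be far from metrizable. For instance, their closed sets need not be $G_\delta$-sets \cite{Bonnett}, even in the regular case \cite{DGN}. Covering properties remove much of this pathology. Every compact Hausdorff symmetrizable space is metrizable \cite{Arh}, and a theorem of S. Nedev \cite{Nedev} states that every Lindel\"of symmetrizable space is hereditarily Lindel\"of.

It is natural to ask how closely a Lindel\"of symmetrizable space must resemble a separable metric space. The following problem of A.V. Arhangel'skii is recorded as Problem B14 in \cite{Pearl}.

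\begin{problem}\label{arhproblem}
Let $X$ be regular, Lindel\"of, and symmetrizable. Is $X$ separable? Does $X$ have a $G_\delta$-diagonal?
\end{problem}

D. Shakhmatov \cite{Shakhmatov} showed that the first question consistently has a negative answer, and Z. Balogh, D. Burke, and S. Davis \cite{BBD} gave a non-separable Hausdorff example in ZFC. However, as noted in \cite{Pearl}, Shakhmatov's space does have a $G_\delta$-diagonal. To our knowledge, no answer to the second question has been given, even under additional axioms. The familiar hereditarily Lindel\"of spaces without a $G_\delta$-diagonal, such as the double arrow space, are first countable and so are of no direct use. Indeed, a first countable Hausdorff symmetrizable space is semi-metrizable and therefore has a $G_\delta$-diagonal (see \cite{Gruenhage}).

In this paper, we answer the second question in the negative under the Continuum Hypothesis (CH). In Section \ref{sectionsymmetrics}, we collect a few facts about symmetrics and diagonals. In Section \ref{sectiontreespaces}, we introduce \textit{split tree spaces}. Such a space has a subset of the Cantor set at each node of a countable tree and a pair of twin points at some of the branches. In Section \ref{sectionconstruction}, we use CH to build a split tree space with four genericity properties, and in Section \ref{sectiontopology} we show that these properties yield the following result.

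\begin{theorem}\label{mainthm}
Assume CH. There is a regular symmetrizable space $X$ such that
\begin{enumerate}
\item $X$ is zero-dimensional, hereditarily Lindel\"of, and hereditarily separable,
\item $X$ does not have a $G_\delta$-diagonal,
\item there is a continuous map $X\to 2^\omega$ whose fibers have at most two points.
\end{enumerate}
\end{theorem}

Hence, a positive answer to the second question cannot be proved in ZFC, even for spaces where the first question has a positive answer. We do not know whether CH can be removed from Theorem \ref{mainthm}; Remark \ref{bremark} shows that our method requires some hypothesis beyond ZFC.

Three ingredients of the construction are classical. Points are split in two as in the double arrow space. The Lindel\"of property comes from a concentrated set, as in E. Michael's modification of his line \cite{Michael}. Convergent sequences are chosen by a recursion that anticipates all countable sets, as in the work of Juh\'asz, Kunen, and Rudin \cite{JKR}. The difficulty is to combine these with a \textit{symmetric} distance without losing regularity: if a sequence $\{x_n\}$ converges to $y$, then $y$ is forced into ever smaller balls about the points $x_n$.

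Call a set $S$ \textit{$\epsilon$-separated} if distinct points of $S$ have distance at least $\epsilon$. Following Davis \cite{Davis}, a symmetric is \textit{wC} if every $\epsilon$-separated set, $\epsilon>0$, is a discrete subspace. This weak Cauchy condition is known to rule out a negative answer to the first question \cite{Davis}. In Section \ref{sectioncauchy}, we prove in ZFC that it does the same for the second.

\begin{theorem}\label{mainthm2}
Let $X$ be a regular Lindel\"of space whose topology is given by a symmetric $d$. If $X$ does not have a $G_\delta$-diagonal, then $X$ has an uncountable $\epsilon$-separated subset for some $\epsilon>0$. In particular, if $d$ is wC, then $X$ has a $G_\delta$-diagonal.
\end{theorem}

\section{Symmetrics and diagonals}\label{sectionsymmetrics}

Regular spaces are assumed to be $T_1$. A space $X$ has a \textit{$G_\delta$-diagonal} if $\{(x,x)\mid x\in X\}$ is a $G_\delta$-subset of $X\times X$.

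\begin{definition}
A \textit{symmetric} on $X$ is a function $d:X\times X\to[0,\infty)$ such that $d(x,y)=d(y,x)$, and $d(x,y)=0$ if and only if $x=y$. The \textit{balls} about $x$ are the sets $B(x,\epsilon)=\{y\in X\mid d(x,y)<\epsilon\}$, $\epsilon>0$. In the \textit{topology given by $d$}, a set $U$ is open if and only if it contains a ball about each of its points.
\end{definition}

Equivalently, $C\subseteq X$ is closed if and only if every point of $X\backslash C$ has a ball that misses $C$. In particular, every symmetrizable space is $T_1$. We will use the following result of Nedev \cite{Nedev} (see also \cite[Section 9]{Gruenhage}).

\begin{theorem}\label{nedevthm}
Every regular Lindel\"of symmetrizable space is hereditarily Lindel\"of.
\end{theorem}

The next two lemmas are elementary; we include proofs for completeness.

\begin{lemma}\label{balllemma}
Suppose $X$ is regular and its topology is given by a symmetric. For every $x\in X$ and $\epsilon>0$, there is $k\geq 1$ such that $\ov{B(x,1/k)}\subseteq B(x,\epsilon)$.
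\end{lemma}

\begin{proof}
Otherwise, choose $y_k\in\ov{B(x,1/k)}\backslash B(x,\epsilon)$ for all $k\geq 1$ and let $S=\{y_k\mid k\geq 1\}$. Every closed neighborhood of $x$ contains a ball about $x$ and thus contains all but finitely many $y_k$. By regularity, $y_k\to x$. Hence, $S\cup\{x\}$ is compact and therefore closed, and so every point outside of $S\cup\{x\}$ has a ball that misses $S$. Since $B(x,\epsilon)$ also misses $S$, the set $S$ is closed. This is impossible since $y_k\to x\notin S$.
\end{proof}

A family of sets \textit{separates points} if, for any two distinct points, some member of the family contains exactly one of them.

\begin{lemma}\label{diagonallemma}
Let $X$ be a regular space.
\begin{enumerate}
\item If $X$ is zero-dimensional, Lindel\"of, and has a $G_\delta$-diagonal, then some countable family of clopen sets separates points.
\item If $X$ is hereditarily Lindel\"of and some countable family of closed sets separates points, then $X$ has a $G_\delta$-diagonal.
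\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write the diagonal as $\bigcap_{n}G_n$ with each $G_n$ open. For each $n$, cover $X$ by countably many clopen sets $U$ satisfying $U\times U\subseteq G_n$. If $x\neq y$, then $(x,y)\notin G_n$ for some $n$, and a member of the $n$-th cover that contains $x$ must omit $y$.

For (2), note that $X$ is perfectly normal. Hence, the given closed sets are the zero sets of continuous functions $f_n:X\to\bbr$. Together, these functions define a continuous injection $X\to\bbr^\omega$, and the diagonal of $X$ is the preimage of the diagonal of $\bbr^\omega$.
\end{proof}

\section{Split tree spaces}\label{sectiontreespaces}

Let $\Sigma=2^{<\omega}$ be the set of finite binary sequences and let $T=\Sigma^{<\omega}$ be the countable tree of finite sequences of elements of $\Sigma$, ordered by extension. We call the elements of $T$ \textit{nodes}. For $s\in T$ and $\sigma\in\Sigma$, we write $s\cat\sigma$ for the node obtained by appending $\sigma$ to $s$ as a single term. The number of terms of $s$ is $|s|$ and the number of digits of $\sigma$ is $|\sigma|$. A set $D\subseteq T$ is \textit{dense} if every node has an extension in $D$.

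Fix a partition of $\omega$ into infinite sets $I_n$, $n\in\omega$, such that $\min I_n\geq n$. For $u\in 2^\omega$, let $u^{[n]}\in 2^\omega$ be the restriction of $u$ to $I_n$, reindexed by the increasing enumeration of $I_n$. Then $u\mapsto (u^{[n]})_{n\in\omega}$ is a homeomorphism $2^\omega\to(2^\omega)^\omega$. Moreover, the initial segment $u\res n$ depends only on the sequences $u^{[m]}$ with $m<n$.

\begin{definition}
A \textit{split tree space} is a set $X\subseteq 2^\omega$ together with a function
\[\pi:X\to\Sigma^\omega\sqcup(T\times 2^\omega)\]
such that every element of $T\times 2^\omega$ has at most one preimage, and every element of $\Sigma^\omega$ has either no preimage or exactly two, which we call \textit{twins}. We set
\[A=\pi^{-1}(\Sigma^\omega),\qquad Y_s=\pi^{-1}(\{s\}\times 2^\omega),\qquad Y=\bigcup_{s\in T}Y_s.\]
For $y\in Y_s$, we write $\pi(y)=(s,u_y)$, and we give $Y_s$ the \textit{Cantor topology}, for which $y\mapsto u_y$ is an embedding into $2^\omega$. The \textit{cone} at a node $t$ is the set
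\[X_t=\{x\in A\mid t\subseteq\pi(x)\}\cup\bigcup_{s\supseteq t}Y_s.\]
\end{definition}

The inclusion $X\subseteq 2^\omega$ only serves to name the points, and we never use the topology it induces. Notice that cones at incomparable nodes are disjoint and that $X_s$ is the disjoint union of $Y_s$ and the cones $X_{s\cat\sigma}$, $\sigma\in\Sigma$.

\begin{definition}
For $y\in Y_s$ and $n\in\omega$, put $y[n]=u_y^{[n]}$ and $t(y,n)=s\cat(u_y\res n)$. Let
\[N(y)=\{n\in\omega\mid y[n]\in X_{t(y,n)}\}.\]
The \textit{ladder} of $y$ is the set $\{y[n]\mid n\in N(y)\}$.
\end{definition}

The ladder of $y\in Y_s$ may be finite or empty. It lies in $X_s\backslash Y_s$ and has at most one point in each cone $X_{s\cat\sigma}$. Now let $x\in A$ and $a=\pi(x)$. A point whose ladder contains $x$ must lie in $Y_{a\res k}$ for some $k\in\omega$, and those in $Y_{a\res k}$ form the set
\[Q_k(x)=\{y\in Y_{a\res k}\mid a(k)\subseteq u_y\text{ and }u_y^{[\,|a(k)|\,]}=x\}.\]

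\begin{remark}\label{qremark}
This formula is the reason for reading the ladder of $y$ off of $u_y$. It shows that $Q_k(x)$ is closed in the Cantor topology of $Y_{a\res k}$, and that $Q_k(x)\cap Q_k(x')=\emptyset$ if $x$ and $x'$ are twins.
\end{remark}

We define a symmetric $d$ on $X$ by the following rules.
\begin{itemize}
\item If $y,y'\in Y_s$ are distinct, then $d(y,y')=2^{-m}$, where $m$ is least such that $u_y(m)\neq u_{y'}(m)$.
\item If $y\in Y_s$ and $n\in N(y)$, then $d(y,y[n])=d(y[n],y)=2^{-|s|-n}$.
\item All other pairs of distinct points have distance $1$.
\end{itemize}
No pair of points is assigned two values, since the ladder of $y\in Y_s$ lies in $X_s\backslash Y_s$. From now on, a split tree space always carries the topology given by $d$.

\begin{lemma}\label{smallballlemma}
Let $X$ be a split tree space and $G\subseteq X$.
\begin{enumerate}
\item If $y\in G\cap Y_s$, then $G$ contains a ball about $y$ if and only if $G$ contains a Cantor neighborhood of $y$ in $Y_s$ and all but finitely many points of the ladder of $y$.
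\item If $x\in G\cap A$, then $G$ contains a ball about $x$ if and only if $Q_k(x)\subseteq G$ for all but finitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a point at distance less than $1$ from $y$ either lies in $Y_s$, lies in the ladder of $y$, or has $y$ in its own ladder. A point of the third kind belongs to $Y_{s\res k}$ for some $k<|s|$ and has distance $2^{-k-|s(k)|}$ from $y$. These are finitely many positive numbers, and so small balls about $y$ contain no such points. The statement now follows from the first two rules defining $d$.

For (2), let $a=\pi(x)$. Every point other than $x$ at distance less than $1$ from $x$ lies in some $Q_k(x)$. All points of $Q_k(x)$ have distance $2^{-k-|a(k)|}$ from $x$, and these positive numbers tend to $0$.
\end{proof}

Taking complements, we find that closedness may be tested along three kinds of subsets separately.

\begin{corollary}\label{closedcor}
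A subset $C$ of a split tree space is closed if and only if
\begin{enumerate}
\item[(C1)] $C\cap Y_s$ is closed in the Cantor topology of $Y_s$ for all $s\in T$,
\item[(C2)] $C$ contains every $y\in Y$ whose ladder has infinitely many points in $C$,
\item[(C3)] $C$ contains every $x\in A$ such that $Q_k(x)$ meets $C$ for infinitely many $k$.
\end{enumerate}
\end{corollary}

\begin{lemma}\label{closedsetslemma}
Let $X$ be a split tree space.
\begin{enumerate}
\item Every cone $X_t$ is clopen.
\item Let $K\subseteq Y_s$ be closed in the Cantor topology. Let $H\subseteq X_s\backslash Y_s$ meet each cone $X_{s\cat\sigma}$ in a closed set, and suppose the ladder of every $y\in Y_s\backslash K$ has finite intersection with $H$. Then $K\cup H$ is closed.
\item For all $x\in A$ and $m\in\omega$, the set $\{x\}\cup\bigcup_{k\geq m}Q_k(x)$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $y\in Y_s\subseteq X_t$, then $X_t$ contains $Y_s$ and the ladder of $y$. If $x\in A\cap X_t$, then $Q_k(x)\subseteq X_t$ for all $k\geq|t|$. By Lemma \ref{smallballlemma}, $X_t$ is open. If $y\in Y_s\backslash X_t$, then $X_t$ misses $Y_s$ and contains at most one point of the ladder of $y$. If $x\in A\backslash X_t$, then $X_t$ misses every $Q_k(x)$. Thus $X_t$ is also closed.

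(2) Let $z\notin K\cup H$. If $z\notin X_s$ or if $z\in X_{s\cat\sigma}$ for some $\sigma$, then (1) provides an open neighborhood of $z$ that misses $K\cup H$. Otherwise $z\in Y_s\backslash K$, and some ball about $z$ misses $K\cup H$ by Lemma \ref{smallballlemma}.

(3) Call this set $G$ and let $a=\pi(x)$. Condition (C1) holds by Remark \ref{qremark}. For a given $s$, the set $G$ meets $X_{s\cat\sigma}$ only if $s\cat\sigma\subseteq a$, which happens for at most one $\sigma$. Thus every ladder has at most one point in $G$, and (C2) holds. Finally, suppose $x'\in A$ and $Q_k(x')$ meets $G$ for infinitely many $k$. For each such $k$, we have $\pi(x')\res k=a\res k$ and $Q_k(x')\cap Q_k(x)\neq\emptyset$. Therefore, $\pi(x')=a$, and $x'=x$ by Remark \ref{qremark}. This proves (C3).
\end{proof}

Taking $H=\emptyset$ in (2) and using (C1), we see that $Y_s$ is closed in $X$ and that its subspace topology is the Cantor topology. In particular, each $Y_s$ is a zero-dimensional separable metrizable space.

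\section{Constructing a generic split tree space}\label{sectionconstruction}

A split tree space need not be Lindel\"of or regular. We isolate four conditions that guarantee both.

\begin{definition}\label{genericdef}
A split tree space $X$ is \textit{generic} if it satisfies the following.
\begin{enumerate}
\item[(G1)] $A$ is uncountable and, for every dense $D\subseteq T$, all but countably many points of $A$ lie in $\bigcup_{t\in D}X_t$.
\item[(G2)] For every dense $D\subseteq T$, there is a function $\tau:T\to D$ with $t\subseteq\tau(t)$ for all $t$, such that all but countably many $y\in Y$ satisfy
\[y[n]\in X_{\tau(t(y,n))}\text{ for all but finitely many }n\in N(y).\]
\item[(G3)] If $B\subseteq X$ meets $X_t$ for every $t\supseteq s$, then $Y_s\subseteq\ov{B}$.
\item[(G4)] All of the sets $Y_s$ and $Q_k(x)$ are non-empty.
\end{enumerate}
\end{definition}

Condition (G1) says that $\pi(A)$ is a Luzin subset of $\Sigma^\omega$. Condition (G3) demands many ladders, while (G2) confines almost all ladders to thin sets. The next lemma will allow us to meet both demands at once.

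\begin{lemma}\label{towerlemma}
Given dense sets $D_\alpha\subseteq T$, $\alpha<\omega_1$, there are functions $\tau_\alpha:T\to D_\alpha$ such that $t\subseteq\tau_\alpha(t)$ for all $t$ and, whenever $\xi<\alpha$, we have $\tau_\xi(t)\subseteq\tau_\alpha(t)$ for all but finitely many $t$.
\end{lemma}

\begin{proof}
Enumerate $T=\{t_i\mid i\in\omega\}$ without repetition and proceed by recursion on $\alpha$. Let $\tau_0(t)$ be any extension of $t$ in $D_0$. For $\alpha>0$, choose $\xi_0\leq\xi_1\leq\cdots$ below $\alpha$ such that every $\xi<\alpha$ is at most some $\xi_m$. Let $m(i)$ be the largest $m\leq i$ for which
\[\tau_{\xi_0}(t_i)\subseteq\tau_{\xi_1}(t_i)\subseteq\cdots\subseteq\tau_{\xi_m}(t_i).\]
By the induction hypothesis, $m(i)\to\infty$. Let $\tau_\alpha(t_i)$ be an extension of $\tau_{\xi_{m(i)}}(t_i)$ in $D_\alpha$. If $\xi\leq\xi_m$, then $\tau_\xi(t_i)\subseteq\tau_{\xi_m}(t_i)\subseteq\tau_\alpha(t_i)$ for all but finitely many $i$.
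\end{proof}

\begin{theorem}\label{existencethm}
Assuming CH, there exists a generic split tree space.
\end{theorem}

\begin{proof}
Using CH, list the dense subsets of $T$ as $D_\alpha$, $\alpha<\omega_1$. List the countable subsets of $2^\omega$ as $B_\alpha$, $\alpha<\omega_1$, so that each appears uncountably many times. Let $\tau_\alpha$ be the functions given by Lemma \ref{towerlemma}.

We add points to $X$ one at a time, defining $\pi$ as we go, so that only countably many points are present at any moment. At a given moment, call an element of $2^\omega$ \textit{fresh} if it is not a point already present and is not equal to $y[n]$ for any $n\in\omega$ and any $y\in Y$ already present. All but countably many elements of $2^\omega$ are fresh. Hence, we may choose a fresh element with finitely many prescribed digits.

Every new point will be a fresh element of $2^\omega$. This ensures that the ladder of $y$ never changes after $y$ has been added. To add a point $y$ to $Y_s$, we specify $u=u_y$ by choosing the sequences $u^{[n]}$. At least one of these will always be fresh, which ensures that $(s,u)$ has not been used before. If $u^{[n]}$ is chosen fresh, then $n\notin N(y)$. Since $u\res|\sigma|$ depends only on finitely many digits of the sequences $u^{[m]}$, $m<|\sigma|$, we can choose these sequences to be fresh while arranging that $\sigma\subseteq u$ for any given $\sigma\in\Sigma$.

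Begin by adding one point to each $Y_s$, with all $u^{[n]}$ fresh. At stage $\alpha<\omega_1$, perform the following two steps.
\begin{enumerate}
\item[(a)] By the Baire category theorem in $\Sigma^\omega$, there is $a\in\Sigma^\omega$, not yet a value of $\pi$, that has an initial segment in $D_\xi$ for every $\xi\leq\alpha$. Add two twins with image $a$. For each of these twins $x$ and each $k\in\omega$, add a point to $Y_{a\res k}$ such that $a(k)\subseteq u$, $u^{[\,|a(k)|\,]}=x$, and all other $u^{[m]}$ are fresh. This point belongs to $Q_k(x)$ and its ladder is $\{x\}$.

\item[(b)] If some element of $B_\alpha$ is not yet a point of $X$, do nothing. Otherwise, consider each $s\in T$ such that $B_\alpha$ meets $X_t$ for all $t\supseteq s$, and each non-empty $\sigma\in\Sigma$. Add a point $y$ to $Y_s$ as follows. Choose $u^{[m]}$ fresh for $m<|\sigma|$ so that $\sigma\subseteq u$. If $n\geq|\sigma|$ and $u^{[m]}$ has been chosen for all $m<n$, then $u\res n$ is determined, and we choose
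\[u^{[n]}\in B_\alpha\cap X_{\tau_\alpha(s\cat(u\res n))}.\]
Then $N(y)=\{n\mid n\geq|\sigma|\}$, and the ladder of $y$ is an infinite subset of $B_\alpha$.
\end{enumerate}

Let $X$ be the resulting split tree space. Condition (G4) holds by the initial step and (a). For (G1) and (G2), fix a dense set $D=D_\xi$. Only countably many points are added before stage $\xi$, and all twins added from that stage on lie in $\bigcup_{t\in D}X_t$. This gives (G1). A point $y\in Y$ added at a stage $\alpha\geq\xi$ either has a one-point ladder or satisfies $y[n]\in X_{\tau_\alpha(t(y,n))}$ for all $n\in N(y)$. The nodes $t(y,n)$, $n\in\omega$, are distinct and $X_{\tau_\alpha(t)}\subseteq X_{\tau_\xi(t)}$ for all but finitely many $t$. Hence, $\tau=\tau_\xi$ witnesses (G2).

For (G3), suppose $B$ meets $X_t$ for every $t\supseteq s$. Some countable $B'\subseteq B$ has the same property, and $B'=B_\alpha$ for a stage $\alpha$ before which all points of $B'$ have been added. The points added to $Y_s$ in step (b) of that stage lie in $\ov{B}$ by (C2). Since $\sigma$ was arbitrary, these points are dense in $Y_s$. Therefore, $Y_s\subseteq\ov{B}$.
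\end{proof}

\section{The topology of generic split tree spaces}\label{sectiontopology}

Throughout this section, $X$ is a generic split tree space. We make no further use of CH. For $Z\subseteq X$, let
\[D(Z)=\{t\in T\mid X_t\cap Z=\emptyset\text{ or }X_t\subseteq\ov{Z}\}.\]

\begin{lemma}\label{dichotomylemma}
For every $Z\subseteq X$, the set $D(Z)$ is dense and closed under extension.
\end{lemma}

\begin{proof}
Closure under extension is clear. Let $s\in T$. If $Z$ misses $X_t$ for some $t\supseteq s$, then $t\in D(Z)$. Otherwise, (G3) gives $Y_t\subseteq\ov{Z}$ for all $t\supseteq s$. For $x\in A\cap X_s$ and $k\geq|s|$, the set $Q_k(x)$ is then contained in $\ov{Z}$ and is non-empty by (G4). Thus $x\in\ov{Z}$ by (C3). It follows that $X_s\subseteq\ov{Z}$ and so $s\in D(Z)$.
\end{proof}

The main step is to prove that $X$ is regular. It is convenient to prove more.

\begin{theorem}\label{separationthm}
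If $C_0$ and $C_1$ are disjoint closed subsets of $X$, then there is a partition of $X$ into open sets $U_0\supseteq C_0$ and $U_1\supseteq C_1$.
\end{theorem}

\begin{proof}
By Lemma \ref{dichotomylemma}, $D=D(C_0)\cap D(C_1)$ is dense and closed under extension. Call $X_t$ a \textit{block} if $t$ is a minimal element of $D$. The blocks are pairwise disjoint clopen sets, and every cone at a node of $D$ lies in a block. If $s\notin D$, then no initial segment of $s$ belongs to $D$. In that case, $Y_s$ misses all blocks, and any block that meets $X_{s\cat\sigma}$ is contained in $X_{s\cat\sigma}$.

For $z\in X$, let $[z]$ be the block containing $z$ if there is one, and let $[z]=\{z\}$ otherwise. The sets $[z]$ are closed and partition $X$. Call a set \textit{saturated} if it is a union of sets of this form. By the definition of $D$, both $C_0$ and $C_1$ are saturated.

By a \textit{piece}, we mean a block, a set $Y_s$ with $s\notin D$, or a singleton $\{x\}$ where $x\in A$ lies in no block. The pieces cover $X$, and by (G1) there are only countably many of them.

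\medskip
\noindent\textit{Claim.} Let $E_0,E_1$ be disjoint saturated closed sets and let $P$ be a piece. There are disjoint saturated closed sets $E_0'\supseteq E_0$ and $E_1'\supseteq E_1$ such that every point of $P$ has a ball contained in $E_0'$ or in $E_1'$.
\medskip

To prove the claim, we consider three cases.
\begin{enumerate}
\item Suppose $P$ is a block. Since $E_0$ and $E_1$ are disjoint and saturated, there is $i\in\{0,1\}$ such that $P$ misses $E_{1-i}$. As $P$ is clopen, we may take $E_i'=E_i\cup P$ and $E_{1-i}'=E_{1-i}$.

\item Suppose $P=\{x\}$, where $x\in A$ lies in no block. Choose $i$ with $x\notin E_{1-i}$. By (C3), there is $m$ such that $G=\{x\}\cup\bigcup_{k\geq m}Q_k(x)$ misses $E_{1-i}$. The set $G$ is closed by Lemma \ref{closedsetslemma} and contains a ball about $x$ by Lemma \ref{smallballlemma}. No initial segment of $\pi(x)$ belongs to $D$, and so $G$ misses all blocks and is saturated. Take $E_i'=E_i\cup G$ and $E_{1-i}'=E_{1-i}$.

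\item Suppose $P=Y_s$, where $s\notin D$. Since $Y_s$ is zero-dimensional, separable, and metrizable, it has a partition into relatively clopen sets $K_0,K_1$ with $E_i\cap Y_s\subseteq K_i$. Let $\Sigma_i$ be the set of all $\sigma\in\Sigma$ for which $\{y\in Y_s\mid\sigma\subseteq u_y\}$ is a non-empty subset of $K_i$. The sets $\Sigma_0$ and $\Sigma_1$ are disjoint. If $y\in K_i$, then $u_y\res n\in\Sigma_i$ for all large $n$, and $u_y\res n\notin\Sigma_{1-i}$ for all $n$.

Let $\tau:T\to D$ be given by (G2), and let $y_0,y_1,\dots$ list the countably many points of $Y_s$ for which the conclusion of (G2) fails (this list may be finite or empty). For $\sigma\in\Sigma$ with $|\sigma|=n$, let $H_\sigma$ be the union of the block containing $X_{\tau(s\cat\sigma)}$ and the sets $[\,y_j[n]\,]$, where $j\leq n$, $\sigma\subseteq u_{y_j}$, and $n\in N(y_j)$. Then $H_\sigma\subseteq X_{s\cat\sigma}$, and $H_\sigma$ is a \textit{finite} union of sets of the form $[z]$. Moreover, every $y\in Y_s$, whether or not it is on the list, satisfies
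\begin{equation}\label{captureeq}
y[n]\in H_{u_y\res n}\text{ for all but finitely many }n\in N(y).
\end{equation}
For $i\in\{0,1\}$, define
\[G_i=K_i\cup\bigcup_{\sigma\in\Sigma_i}(H_\sigma\backslash E_{1-i}).\]
Since $E_{1-i}$ is saturated, $H_\sigma\backslash E_{1-i}$ is again a finite union of sets $[z]$ and is therefore closed. If $y\in K_{1-i}$, then no initial segment of $u_y$ lies in $\Sigma_i$, and so the ladder of $y$ misses $G_i$. By Lemma \ref{closedsetslemma}(2), $G_i$ is closed. It is also saturated and misses both $G_{1-i}$ and $E_{1-i}$. Hence, the sets $E_i'=E_i\cup G_i$ are disjoint, saturated, and closed.

Finally, let $y\in K_i$. Since $y\notin E_{1-i}$, condition (C2) shows that only finitely many points of the ladder of $y$ lie in $E_{1-i}$. By \eqref{captureeq}, all but finitely many points of this ladder lie in $G_i$. Since $K_i$ is open in $Y_s$, Lemma \ref{smallballlemma} shows that $G_i$ contains a ball about $y$.
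\end{enumerate}
This proves the claim.

Starting with $C_0$ and $C_1$, apply the claim to each of the countably many pieces in turn. We obtain two increasing sequences of closed sets, whose unions $U_0\supseteq C_0$ and $U_1\supseteq C_1$ are disjoint. Every point of $X$ has a ball contained in $U_0$ or in $U_1$. Since a ball contains its center, $U_0$ and $U_1$ cover $X$ and both are open.
\end{proof}

\begin{corollary}\label{regularcor}
$X$ is regular and zero-dimensional.
\end{corollary}

\begin{proof}
Since $X$ is $T_1$, we may apply Theorem \ref{separationthm} to a point and a closed set not containing it.
\end{proof}

\begin{lemma}\label{lindeloflemma}
$X$ is hereditarily Lindel\"of and hereditarily separable.
\end{lemma}

\begin{proof}
The subspace $Y$ is a countable union of separable metrizable subspaces and so is hereditarily Lindel\"of and hereditarily separable. Given an open cover of $X$, choose countably many members that cover $Y$. The uncovered points form a closed set $C\subseteq A$. By (G4), every cone meets $Y$, and thus no cone lies in $C$. Hence, $C$ misses $X_t$ for all $t\in D(C)$, and $C$ is countable by Lemma \ref{dichotomylemma} and (G1). Therefore, $X$ is Lindel\"of. By Corollary \ref{regularcor} and Theorem \ref{nedevthm}, it is hereditarily Lindel\"of.

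It remains to show that every $Z\subseteq A$ is separable. Choose a countable $B\subseteq Z$ that meets every cone meeting $Z$. By Lemma \ref{dichotomylemma} and (G1), all but countably many $z\in Z$ lie in a cone $X_t$ with $t\in D(B)$. Such a cone meets $B$ and is therefore contained in $\ov{B}$. Thus $Z\backslash\ov{B}$ is countable and $Z$ is separable.
\end{proof}

Although any two twins can be separated by a clopen set, this cannot be done for many pairs at once.

\begin{lemma}\label{twinlemma}
If $U\subseteq X$ is clopen, then only countably many pairs of twins have exactly one member in $U$.
\end{lemma}

\begin{proof}
If $t\in D(U)$, then $X_t$ is either contained in $U$ or disjoint from $U$. Twins belong to the same cones. By Lemma \ref{dichotomylemma} and (G1), all but countably many pairs of twins lie in a cone $X_t$ with $t\in D(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
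Let $X$ be the generic split tree space given by Theorem \ref{existencethm}. It is symmetrizable by definition. Regularity and part (1) follow from Corollary \ref{regularcor} and Lemma \ref{lindeloflemma}.

There are uncountably many pairs of twins, and so Lemma \ref{twinlemma} shows that no countable family of clopen sets separates points. Part (2) now follows from Lemma \ref{diagonallemma}(1).

For part (3), use Theorem \ref{separationthm} to choose, for each $s\in T$ and $\sigma\in\Sigma$, a clopen set $W_{s,\sigma}\subseteq X$ whose intersection with $Y_s$ is $\{y\in Y_s\mid\sigma\subseteq u_y\}$. Two distinct points of the same $Y_s$ are separated by some $W_{s,\sigma}$. Any other two distinct points are either twins or are separated by a cone. Hence, the characteristic functions of the countably many clopen sets $X_t$ and $W_{s,\sigma}$ define a continuous map $X\to 2^\omega$ whose fibers have at most two points.
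\end{proof}

A space that admits a continuous injection into a metrizable space has a $G_\delta$-diagonal, and so does every regular semi-stratifiable space \cite{Gruenhage}. This gives the following consequence.

\begin{corollary}
Assuming CH, there is a regular, separable, Lindel\"of symmetrizable space that is neither submetrizable nor semi-stratifiable.
\end{corollary}

\section{Separated sets and the diagonal}\label{sectioncauchy}

In a split tree space, any two distinct points of $A$ have distance $1$. Theorem \ref{mainthm2} asserts that every counterexample must contain a set like this.

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Suppose $X$ does not have a $G_\delta$-diagonal. By Theorem \ref{nedevthm} and Lemma \ref{diagonallemma}(2), no countable family of closed sets separates points. Hence, we may recursively choose points $a_\xi\neq b_\xi$, $\xi<\omega_1$, such that
\begin{equation}\label{twineq}
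a_\xi\in\ov{B(a_\eta,1/k)}\iff b_\xi\in\ov{B(a_\eta,1/k)}\qquad\text{for all }\eta<\xi\text{ and }k\geq 1.
\end{equation}
Since $X$ is Hausdorff, there is $n_\xi\geq 1$ such that $B(a_\xi,1/n_\xi)\cap B(b_\xi,1/n_\xi)=\emptyset$. By Lemma \ref{balllemma}, there is $k_\xi\geq n_\xi$ such that $\ov{B(a_\xi,1/k_\xi)}\subseteq B(a_\xi,1/n_\xi)$. Choose an uncountable $J\subseteq\omega_1$ on which $(n_\xi,k_\xi)$ has a constant value $(n,k)$.

Suppose $\eta<\xi$ belong to $J$ and $d(a_\eta,a_\xi)<1/k$. By \eqref{twineq}, we have $b_\xi\in\ov{B(a_\eta,1/k)}\subseteq B(a_\eta,1/n)$. Since $d$ is symmetric, it follows that $a_\eta$ lies in both $B(a_\xi,1/n)$ and $B(b_\xi,1/n)$, which is impossible. Therefore, $\{a_\xi\mid\xi\in J\}$ is uncountable and $(1/k)$-separated.

If $d$ were wC, this set would be an uncountable discrete subspace, contrary to Theorem \ref{nedevthm}.
\end{proof}

Recall that $\mathfrak{b}$ is the least size of a subset of $\omega^\omega$ that is unbounded with respect to eventual domination.

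\begin{remark}\label{bremark}
If $\mathfrak{b}>\omega_1$, then no split tree space with $A$ uncountable is Lindel\"of. Indeed, consider the functions $f_x(k)=|\pi(x)(k)|$ for $\omega_1$ many points $x\in A$. A single function eventually dominates all of them, and it has only countably many finite modifications. Hence, there are an uncountable $S\subseteq A$ and $g\in\omega^\omega$ such that $f_x(k)\leq g(k)$ for all $x\in S$ and all $k$. If $y\in Y_s$, $n\in N(y)$, and $y[n]\in S$, then $n\leq g(|s|)$. Thus every ladder has finite intersection with $S$. By Corollary \ref{closedcor}, every subset of $S$ is closed, and so $S$ is an uncountable closed discrete set.
\end{remark}

Consequently, an example in ZFC would have to be built along different lines, and we leave the following open.

\begin{problem}
Is there, in ZFC, a regular Lindel\"of symmetrizable space without a $G_\delta$-diagonal?
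\end{problem}

Several weaker questions also seem to be of interest. Does $\mathfrak{b}=\omega_1$ suffice in Theorem \ref{mainthm}? Does the Proper Forcing Axiom imply that every regular, separable, Lindel\"of symmetrizable space has a $G_\delta$-diagonal? Must a regular symmetrizable space with a Lindel\"of square have one?

\begin{thebibliography}{99}

\bibitem{Arh} A.V. Arhangel'skii, \emph{Mappings and spaces}, Russian Math. Surveys {\bf 21} (1966), no. 4, 115--162.

\bibitem{BBD} Z. Balogh, D.K. Burke, S.W. Davis, \emph{A ZFC example of a non-separable Lindel\"of symmetrizable space}, C. R. Acad. Bulgare Sci. {\bf 42} (1989), 11--12.

\bibitem{Bonnett} D.A. Bonnett, \emph{A symmetrizable space that is not perfect}, Proc. Amer. Math. Soc. {\bf 34} (1972), 560--564.

\bibitem{Davis} S.W. Davis, \emph{Cauchy conditions on symmetrics}, Proc. Amer. Math. Soc. {\bf 86} (1982), 349--352.

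\bibitem{DGN} S.W. Davis, G. Gruenhage, P.J. Nyikos, \emph{$G_\delta$-sets in symmetrizable and related spaces}, General Topology Appl. {\bf 9} (1978), 253--261.

\bibitem{Gruenhage} G. Gruenhage, \emph{Generalized metric spaces}, Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 423--501.

\bibitem{JKR} I. Juh\'asz, K. Kunen, M.E. Rudin, \emph{Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. {\bf 28} (1976), 998--1005.

\bibitem{Michael} E. Michael, \emph{The product of a normal space and a metric space need not be normal}, Bull. Amer. Math. Soc. {\bf 69} (1963), 375--376.

\bibitem{Nedev} S. Nedev, \emph{Symmetrizable spaces and final compactness}, Soviet Math. Dokl. {\bf 8} (1967), 890--892.

\bibitem{Pearl} E. Pearl (ed.), \emph{Problems from Topology Proceedings}, Topology Atlas, Toronto, 2003; arXiv:math/0312456.

\bibitem{Shakhmatov} D.B. Shakhmatov, \emph{Final compactness and separability in regular symmetrizable spaces}, Trudy Sem. Petrovsk. {\bf 12} (1987), 196--220 (in Russian); English transl.: J. Soviet Math. {\bf 60} (1992), 1796--1815.

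\end{thebibliography}
\end{document}
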